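\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\epsilon}{\varepsilon}

\title{A direct construction of the moduli space of cscK manifolds}
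\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan and Naumann that polarised manifolds with a constant scalar curvature K\"ahler metric have a Hausdorff complex moduli space. The proof needs neither the Chen--Sun uniqueness theorem nor the existing deformation theory of such metrics.
\end{abstract}

\maketitle

\section{Introduction}

The complex structure of a compact manifold can jump: the fibres of a family may all be isomorphic, with a single exception. Such a family cannot be represented in a Hausdorff moduli space, so some manifolds have to be left out. A natural choice is to keep those which carry a constant scalar curvature K\"ahler (cscK) metric.

A \emph{polarised manifold} $(X,\alpha)$ is a compact connected complex manifold with a K\"ahler class, and we call it \emph{cscK} if $\alpha$ contains a cscK metric. A \emph{polarised family} is a proper smooth morphism $f:\Y\to N$ of reduced complex spaces with connected fibres, together with a section of $R^2f_*\R$ which is a K\"ahler class on each fibre. Let $\M$ be the set of isomorphism classes of cscK polarised manifolds. We give a new proof of the main theorem of Dervan--Naumann \cite[Theorem 1.1]{DN}.

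\begin{theorem}\label{main}
The set $\M$ has the structure of a reduced Hausdorff complex space, such that for every polarised family $\Y\to N$ with cscK fibres the induced map $N\to\M$ is holomorphic.
\end{theorem}

The classes need not be rational, and there is no restriction on automorphisms. As in \cite{DN}, the space $\M$ is modelled near $[X,\alpha]$ on the geometric invariant theory (GIT) quotient of the polarised Kuranishi space of $X$.

The original proof draws on three substantial theories. Existence of cscK metrics on nearby fibres comes from the work of Sz\'ekelyhidi, Br\"onnle and Ortu \cite{Sz,Br,Or}, through the moment map of Dervan--Hallam \cite{DH} and its gradient flow. The orbits and the topology of $\M$ are controlled by Inoue's analysis of Sobolev completions of the Hamiltonian group \cite{In}. The charts are glued using Chen--Sun's uniqueness of cscK degenerations \cite{CS}, which rests on the convergence of the Calabi flow and its asymptotics along geodesic rays.

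We use none of these. The one deep input from the theory of canonical metrics is the convexity of the K-energy along weak geodesics, with the resulting uniqueness of cscK metrics \cite{BB}; the original proof depends on this as well. Our argument has three steps.
\begin{enumerate}[(i)]
\item A cscK manifold cannot jump to a different cscK manifold. We deduce this from convexity along a single geodesic segment, the Schwarz lemma and the three circles theorem.
\item By (i), the Calabi energy of a suitable family of metrics on the Kuranishi space is positive on the null cone away from the origin. It therefore has an interior minimum on each nearby closed orbit, and this minimum is a cscK metric.
\item An isomorphism of fibres which is close to the identity comes from the group acting on the Kuranishi space. This follows from the elliptic estimate for $\db$, and together with (i) it is enough to glue the charts.
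\end{enumerate}
The main saving is in (iii). Gluing only requires us to compare degenerations lying in one Kuranishi space, so the global theorem of Chen--Sun is unnecessary.

\subsection*{Earlier work}
For discrete automorphism groups Theorem \ref{main} is due to Fujiki--Schumacher \cite{FS}. The charts we use, and the idea of comparing them through completeness of Kuranishi families, are those of \cite{DN}. Similar constructions were made by Inoue for K\"ahler--Ricci solitons \cite{In}, and by Fan and Buchdahl--Schumacher for bundles \cite{Fan,BS}.

The statement in (i) is a special case of the theorem of Chen--Sun, and it is the proof that is different. From Berman--Berndtsson \cite{BB} we borrow the device of moving a cscK metric by an automorphism and then perturbing it by a solution of the linearised equation. Concentrating the perturbation where a potential is smallest is an analytic version of Stoppa's blow-up argument \cite{St}. The conclusion of (ii) is that of \cite{Sz,Br,Or}, while our method is modelled on Ness's study of the norm of the moment map \cite{Ness}. Step (iii) is a form of Kuranishi's gauge fixing \cite{Ku}, and its consequence Corollary \ref{isometries} takes the place of Inoue's injectivity theorem.

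\begin{remark}
Dervan--Naumann also study a Weil--Petersson metric on $\M$, the CM line bundle, and families with semistable fibres. We do not revisit those results.
\end{remark}

\vspace{2mm}\noindent{\bf Outline:} Section \ref{prelim} states the results we quote and sets up the Kuranishi family. Section \ref{construction} carries out the three steps.

\vspace{2mm}\noindent{\bf Notation:} The complex dimension is $n\geq 1$. We write $\omega_\phi=\omega+\ddb\phi$, $\Delta_\omega=\tr_\omega\ddb$ and $S(\omega)=\tr_\omega\Ric\omega$. The average of $S(\omega)$ is the topological constant $\hat S$. Analytic sets carry their reduced structure, and all topologies are the classical ones.

\section{Preliminaries}\label{prelim}

\subsection{Quotients of analytic sets}
Let a compact Lie group $K$, with Lie algebra $\mfk$, act unitarily on a finite dimensional vector space $V$. The transformations $ke^{i\xi}$, with $k\in K$ and $\xi\in\mfk$, form a reductive group $G\subset GL(V)$. Let $\pi:V\to V\git G$ be the affine quotient.

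\begin{theorem}[\cite{KN,Nee,Sn}; see also \cite{HH}]\label{git}\
\begin{enumerate}[(i)]
\item Each fibre of $\pi$ contains exactly one closed orbit. It lies in the closure of every orbit in the fibre, and contains the points of least norm in the fibre.
\item The image under $\pi$ of a closed invariant set is closed.
\item If $W\subset V\git G$ is open and $Z\subset\pi^{-1}(W)$ is an invariant analytic subset, then $\pi(Z)$ is analytic in $W$, with structure sheaf $(\pi_*\cO_Z)^G$.
\end{enumerate}
\end{theorem}

We need a local form of this.

\begin{lemma}\label{local}
Let $U\subset V$ be an open ball about $0$, and $B\subset U$ a $K$-invariant analytic subset.
\begin{enumerate}[(i)]
\item If $b\in B$, $\xi\in\mfk$ and $e^{i\xi}b\in U$, then $e^{it\xi}b\in B$ for $0\le t\le1$. Hence $GB\cap U=B$.
\item $\pi(B)$ is a complex space, and the closed orbits over it lie in $GB$.
\item Let $p\in B$ have closed orbit. Then $\pi$ maps neighbourhoods of $p$ in $B$ to neighbourhoods of $\pi(p)$ in $\pi(B)$. If $\tau$ is a map to a complex space and $\tau\circ\pi$ is holomorphic near $p$, then $\tau$ is holomorphic near $\pi(p)$.
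\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $|e^{it\xi}b|^2$ is convex in $t$, so $\{z\in\C: e^{z\xi}b\in U\}$ is a horizontal strip. The curve $e^{z\xi}b$ lies in $B$ for real $z$, hence on the whole strip.

(ii) By Theorem \ref{git}(i) we have $GU=\pi^{-1}(\pi(U))$, and so $\pi(U)$ is open by Theorem \ref{git}(ii). By (i), $GB$ is a closed analytic subset of $GU$. Both claims now follow from Theorem \ref{git}.

(iii) Let $B'\subset B$ be an open neighbourhood of $p$. The set $(V\setminus GU)\cup(GB\setminus GB')$ is closed and invariant, and misses the closed orbit $Gp$. Its image is therefore closed and misses $\pi(p)$. So over a neighbourhood of $\pi(p)$ we have $GB=GB'$. This proves the first claim. If $\tau\circ\pi$ is holomorphic on $B'$, then by invariance it is holomorphic on $GB'$, and Theorem \ref{git}(iii) gives the second.
\end{proof}

\subsection{CscK metrics and geodesics}
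Let $(X,J,\omega)$ be a compact K\"ahler manifold, $K$ its compact group of holomorphic isometries, and $\mfk_0\subset\mfk$ the space of Hamiltonian Killing fields. For $\xi\in\mfk_0$ let $h_\xi$ be the function of mean zero with
$$\Lie_{J\xi}\omega=\ddb h_\xi .$$
It is a fixed multiple of the Hamiltonian of $\xi$, so $\xi\mapsto h_\xi$ is injective. We denote the image by $P$.

\begin{theorem}\label{csck}
Suppose that $\omega$ is cscK.
\begin{enumerate}[(i)]
\item \emph{(Matsushima, Lichnerowicz; see \cite{LS}.)} The space of real holomorphic vector fields is $\mfk\oplus J\mfk_0$. The operator $Lf=-\frac{d}{ds}\big|_{s=0}S(\omega_{sf})$ is self-adjoint and elliptic of order four, with kernel $\R\oplus P$.
\item \emph{(Berman--Berndtsson \cite[Theorem 1.3]{BB}.)} Every cscK metric in $[\omega]$ is the pullback of $\omega$ by an automorphism of $X$.
\end{enumerate}
\end{theorem}

We also use two classical facts about extremal metrics. The second is the invariance of the Futaki invariant under change of complex structure.

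\begin{theorem}\label{extremal}\
\begin{enumerate}[(i)]
\item \cite{Ca} If $\omega$ is a critical point in its class of the Calabi energy $\int(S(\omega)-\hat S)^2\omega^n$, then the Hamiltonian flow of $S(\omega)$ consists of holomorphic isometries.
\item \cite[Section 3.2]{Le} Let a torus $T$ act in a Hamiltonian way on a compact symplectic manifold $(M,\omega)$, and let $h$ be a Hamiltonian of mean zero for an element of its Lie algebra. Then $\int hS(\omega,J)\omega^n$ is the same for all $T$-invariant complex structures $J$ compatible with $\omega$.
\end{enumerate}
\end{theorem}

Let $E(\phi)=\frac1{n+1}\sum_{k=0}^n\int\phi\,\omega^k\wedge\omega_\phi^{n-k}$ be the Monge--Amp\`ere energy. Its differential at $\phi$ is $\omega_\phi^n$. Chen's weak geodesics have the following properties.

\begin{theorem}[\cite{Ch1}, {\cite[Theorem 1.1 and Section 3]{BB}}]\label{geodesic}
Let $\psi,\phi$ be smooth K\"ahler potentials and $D>0$. There is a $C^1$ function $u_t(x)$ on $[0,D]\times X$ with $u_0=\psi$ and $u_D=\phi$, such that $(\tau,x)\mapsto u_{\Rea\tau}(x)$ is $\omega$-plurisubharmonic (so $u_t$ is convex in $t$), and
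\begin{enumerate}[(i)]
\item $|\dot u_t|\le\sup|\phi-\psi|/D$;
\item $\int\dot u_0\,\omega_\psi^n=(E(\phi)-E(\psi))/D$;
\item $\int\dot u_0(\hat S-S(\omega_\psi))\,\omega_\psi^n\le\int\dot u_D(\hat S-S(\omega_\phi))\,\omega_\phi^n$.
\end{enumerate}
\end{theorem}

Part (iii), which goes back to \cite{Ch3}, is the form in which we use convexity of the K-energy.

Finally, by \emph{Montel's theorem} we mean the following consequence of the Arzel\`a--Ascoli theorem and elliptic regularity. Suppose that $J_j\to J$ and $J_j'\to J'$ are smoothly convergent complex structures on compact manifolds $M$ and $M'$. Then any uniformly bi-Lipschitz sequence of biholomorphisms $(M,J_j)\to(M',J'_j)$ has a subsequence converging smoothly to a biholomorphism $(M,J)\to(M',J')$.

\subsection{The Kuranishi family}\label{sec:kuranishi}
Let $X=(M,J_0)$ have a cscK metric $\omega\in\alpha$. The group $K$ acts unitarily on the space $V\cong H^1(X,TX)$ of harmonic forms in $\Omega^{0,1}(T^{1,0})$, and we take $G$ and $\pi$ as above. We identify first order variations of $J_0$ with elements of $\Omega^{0,1}(T^{1,0})$. For a vector field $v$, the variation $\Lie_vJ_0$ is then a fixed nonzero multiple of $\db v^{1,0}$.

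\begin{theorem}[Kuranishi \cite{Ku}; see \cite{Do} for equivariance]\label{kuranishi}
There are a ball $U\subset V$ about $0$ and a smooth family $(J_b)_{b\in U}$ of almost complex structures on $M$ through $J_0$, holomorphic in $b$, with the following properties.
\begin{enumerate}[(i)]
\item $J_{kb}=k_*J_b$ for $k\in K$, and the derivative of $b\mapsto J_b$ at $0$ is the inclusion of $V$.
\item The locus $B^+$ where $J_b$ is integrable is analytic, and the manifolds $X_b=(M,J_b)$ form a holomorphic family over it.
\item This family is complete at each $p\in B^+$. That is, given a family $\Y\to N$, any isomorphism $\Y_s\cong X_p$ extends near $s$ to an isomorphism of $\Y$ with the pullback under a holomorphic map $\sigma:(N,s)\to(B^+,p)$.
\end{enumerate}
\end{theorem}

We shrink the ball $U$ finitely many times in what follows. Let $B\subset B^+$ be the locus where $\alpha$ maps to zero in $H^2(X_b,\cO)$.

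\begin{lemma}\label{forms}
After shrinking $U$, the set $B$ is analytic and $K$-invariant. There is a smooth $K$-equivariant family of closed real forms $\omega_b\in\alpha$, for $b\in U$, such that $\omega_0=\omega$ and $\omega_b$ is K\"ahler on $X_b$ for $b\in B$.
\end{lemma}

\begin{proof}
Hodge numbers are constant in small deformations of a K\"ahler manifold. By Grauert's theorem, the spaces $H^2(X_b,\cO)$ thus form a holomorphic vector bundle on $B^+$. The class $\alpha$ defines a holomorphic section with zero set $B$. Invariance is clear.

For $b\in U$, consider the $\db_b$-Laplacian on $(0,2)$-forms, for the Hermitian metric given by the $(1,1)$-part of $\omega$. For small $U$, the eigenvalues which tend to zero with $b$ are separated from the others. Let $\Gamma_b$ be zero on their eigenspaces, and the inverse of the Laplacian on the orthogonal complement. It is smooth in $b$, and for $b\in B^+$ it is the Green operator, as $h^{0,2}$ is constant. Set
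$$\omega_b=\omega-d(\beta_b+\bar\beta_b),\qquad \beta_b=\db_b^*\Gamma_b\,\omega^{0,2},$$
with types taken for $J_b$. For $b\in B$ the form $\omega^{0,2}$ is $\db_b$-exact, hence equals $\db_b\beta_b$. So $\omega_b$ has type $(1,1)$, and it is positive for small $b$.
\end{proof}

Thus the $(X_b,\alpha)$ form a polarised family over $B$. It is complete among polarised families at every point. Indeed, if the isomorphism $\Y_s\cong X_p$ in Theorem \ref{kuranishi}(iii) respects polarisations, then so do the nearby ones, since polarisations are locally constant. Hence $\sigma$ takes values in $B$.

For $\xi\in\mfk$, write the time one flow of the vector field $(i\xi b,J_b\xi)$ on $U\times M$ as
$$(b,x)\mapsto(e^{i\xi}b,\Phi_{\xi,b}(x)).$$
If $b\in B$ and $e^{i\xi}b\in U$, then $\Phi_{\xi,b}:X_b\to X_{e^{i\xi}b}$ is biholomorphic. To see this, differentiate the equivariance to get $dJ_b(\xi b)=-\Lie_\xi J_b$. Multiplying by $J_b$, and using integrability and holomorphic dependence on $b$, gives $dJ_b(i\xi b)=-\Lie_{J_b\xi}J_b$ on $B$. This holds along the whole flow line by Lemma \ref{local}(i), so $\Phi_{t\xi,b}^*J_{e^{it\xi}b}$ is constant in $t$. As $\Phi_{\xi,b}$ and $K$ preserve $\alpha$, \emph{points of $B$ in one $G$-orbit have isomorphic polarised fibres}.

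\section{Construction of the moduli space}\label{construction}

We first rule out jumping, by an argument on a fixed complex manifold. We then return to the Kuranishi family, show that $\pi(B)$ gives a chart of $\M$, and compare the charts.

\subsection{Absence of jumping}

\begin{proposition}\label{nojump}
Let $(J_j,\omega_j)$, $1\le j\le\infty$, be K\"ahler structures on a compact manifold $M$ with cohomologous K\"ahler forms. Suppose that $J_j\to J_\infty$ smoothly, that $\omega_j\to\omega_\infty$ in $C^2$, and that $\omega_\infty$ is cscK. If $(M,J_j,[\omega_j])$ is isomorphic to a fixed cscK manifold $(Y,\alpha)$ for all finite $j$, then so is $(M,J_\infty,[\omega_\infty])$.
\end{proposition}

\begin{proof}
We regard the $\omega_j$, for finite $j$, as metrics on $Y$ in the class $\alpha$. They have uniformly bounded curvature, and $\sup|S(\omega_j)-\hat S|\to0$. Fix a cscK metric $\omega\in\alpha$, and scale so that $\int\omega^n=1$. Write
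$$\omega_j=\omega_{\phi_j},\qquad E(\phi_j)=0,\qquad D_j=-\min\phi_j\ge0 .$$
The constants $A,C>0$ below depend only on $\omega$ and the curvature bound. In particular they are unchanged if $\omega_j$ is pulled back by an automorphism of $(Y,\alpha)$.

\smallskip\noindent\emph{Step 1: estimates in terms of $D_j$.}
From $E(\phi_j)=0$ and $\phi_j\ge-D_j$ we get $\int\phi_j\omega^n\le nD_j$. Since $\Delta_\omega\phi_j\ge-n$, Green's formula gives
\begin{equation}\label{c0}
|\phi_j|\le nD_j+C .
\end{equation}
The Chern--Lu form of the Schwarz lemma \cite{Lu} states that
$$\Delta_\omega\log\tr_\omega\omega_j\ge-C(1+\tr_\omega\omega_j).$$
As $\Delta_\omega\phi_j=\tr_\omega\omega_j-n$, it follows that $\tr_\omega\omega_j\le C+n(C+1)$ at a maximum point of $\log\tr_\omega\omega_j+(C+1)\phi_j$. The same argument applies with the two metrics exchanged and $-\phi_j$ in place of $\phi_j$. Using \eqref{c0} and the linear estimate $|d\phi_j|_\omega\le C\sup|\Delta_\omega\phi_j|$, we obtain
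\begin{equation}\label{c2}
\tr_\omega\omega_j+\tr_{\omega_j}\omega+|d\phi_j|_\omega\le e^{A(D_j+1)} .
\end{equation}

By \eqref{c2} and Montel's theorem, for each $j$ there is a pullback of $\omega_j$ by an automorphism of $(Y,\alpha)$ for which $D_j$ is least. We replace $\omega_j$ by it. If now $D_j$ has a bounded subsequence, the corresponding isomorphisms $Y\to(M,J_j)$ are uniformly bi-Lipschitz, and a limit of them is the isomorphism we want. So we assume $D_j\to\infty$ and seek a contradiction.

\smallskip\noindent\emph{Step 2: the minimum set is balanced.}
Let $\Sigma_j=\{\phi_j=-D_j\}$. We claim that $\max_{\Sigma_j}h_\xi\ge0$ for all $\xi\in\mfk_0$. Let $g_t$ be the flow of $J\xi$, and write $g_t^*\omega=\omega_{\chi_t}$ with $E(\chi_t)=0$, so that $\chi_t=th_\xi+O(t^2)$. By the cocycle property of $E$, the normalised potential of $g_{-t}^*\omega_j$ is $(\phi_j-\chi_t)\circ g_{-t}$. If $h_\xi<0$ on $\Sigma_j$, its minimum exceeds $-D_j$ for small $t>0$. This contradicts the choice of $\omega_j$, and proves the claim.

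Pass to a subsequence such that $\Sigma_j$ converges to a compact set $\Sigma$ in the Hausdorff distance. No element of $P$ is strictly negative on $\Sigma$. The probability measures on $\Sigma$ define a compact convex subset of $P^*$, which therefore cannot be strictly separated from $0$. So there is a probability measure $\nu$ on $\Sigma$ with
\begin{equation}\label{balanced}
\int h\,d\nu=0\quad\text{for all }h\in P .
\end{equation}

\smallskip\noindent\emph{Step 3: geodesics towards $\phi_j$ decrease near $\Sigma$.}
Let $\psi$ be any K\"ahler potential with $|\psi|\le1$, and let $u_t$, $0\le t\le D_j$, be the geodesic from $\psi$ to $\phi_j$. We claim that there is an $r>0$, independent of $\psi$, such that for large $j$
\begin{equation}\label{velocity}
|\dot u_t|\le n+1,\qquad \dot u_0\le-\tfrac12\ \text{ within distance $r$ of }\Sigma .
\end{equation}
The first bound follows from \eqref{c0} and Theorem \ref{geodesic}(i). For the second, let $x\in\Sigma_j$. Choose a coordinate ball $\{|z|\le1\}$ centred at $x$, on which $\omega$ is uniformly equivalent to the Euclidean metric and $\omega=\ddb\rho$ with $|\rho|\le C$. The constants can be taken independent of $x$. As in the three circles theorem, the function
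$$\mu(t)=\max_{|z|\le e^{-At}}(\rho+u_t)(z)$$
is convex. Indeed $(\rho+u_{\Rea\tau})(e^{-A\tau}z)$ is subharmonic in $\tau$, and its maximum over $|z|\le1$ is $\mu(\Rea\tau)$.

Now $\mu(0)\le C$, and $\mu(D_j)\le C-D_j$ by the gradient bound in \eqref{c2}. Hence $\mu(t)\le C-t$ on $[0,D_j]$. Since $u_t$ is convex in $t$, after increasing $C$ we get
$$\dot u_0\le\frac{u_t-u_0}{t}\le-1+\frac Ct\qquad\text{on }|z|\le e^{-At}.$$
Taking $t=2C$ gives $\dot u_0\le-\frac12$ on a ball of fixed radius about each point of $\Sigma_j$. This proves \eqref{velocity}.

\smallskip\noindent\emph{Step 4: the contradiction.}
Smooth $\nu$ to a probability measure $F\omega^n$ supported within distance $r$ of $\Sigma$. By \eqref{balanced}, we can arrange that the $L^2$-projection $h$ of $F$ to $P$ satisfies $|h|\le1/(4n+4)$. The function $1+h-F$ is orthogonal to $\ker L$, so we can solve
$$Lf=1+h-F .$$
Apply Step 3 with $\psi=sf$ for small $s>0$. The error terms which follow are uniform in $j$. We have
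$$(\hat S-S(\omega_{sf}))\,\omega_{sf}^n=\big(s(1+h-F)+O(s^2)\big)\,\omega^n,$$
and $\int\dot u_0\,\omega^n=O(s)$ by Theorem \ref{geodesic}(ii). By \eqref{velocity}, $\int\dot u_0h\,\omega^n\ge-\frac14$ and $\int\dot u_0F\omega^n\le-\frac12$. Theorem \ref{geodesic}(iii) therefore gives
$$\frac s4+O(s^2)\le\int\dot u_0(\hat S-S(\omega_{sf}))\,\omega_{sf}^n\le(n+1)\sup|S(\omega_j)-\hat S| .$$
Fixing $s$ small and letting $j\to\infty$ gives a contradiction.
\end{proof}

\subsection{Isomorphisms between fibres}
We return to the notation of Section \ref{sec:kuranishi}.

\begin{lemma}\label{nearid}
After shrinking $U$, there is an $\epsilon>0$ with the following property. If $p,q\in B$ and $f:X_p\to X_q$ is a biholomorphism within $\epsilon$ of $\id_M$ in $C^1$, then
$$f=k\circ\Phi_{\xi,p},\qquad q=ke^{i\xi}p$$
for some $k\in K$ and $\xi\in\mfk_0$, where $\xi\to0$ as $(f,p,q)\to(\id,0,0)$. In particular $\pi(p)=\pi(q)$.
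\end{lemma}

\begin{proof}
For small $(\eta,\xi)\in\mfk\oplus\mfk_0$, put $\tilde q=e^{i\xi}e^\eta q$ and
$$\tilde f=\Phi_{\xi,e^\eta q}\circ e^\eta\circ f:X_p\to X_{\tilde q}.$$
Write $\tilde f(x)=\exp_xv(x)$, using the Riemannian exponential map of $X$. Consider the $L^2$-projection of $v$ to the space $\mfk\oplus J_0\mfk_0$ of holomorphic vector fields, as a function of $(\eta,\xi)$. This function and its derivative depend continuously on $(f,q)$. When $(f,q)=(\id,0)$ it vanishes at the origin, with invertible derivative $(\eta,\xi)\mapsto\eta+J_0\xi$. By the implicit function theorem we can choose $(\eta,\xi)$, tending to zero as $(f,q)\to(\id,0)$, so that $v$ is orthogonal to all holomorphic vector fields.

The tensor $\tilde f^*J_{\tilde q}$ is, pointwise, a smooth function of $(\tilde q,v,\nabla v)$. So Taylor expansion of $J_p-J_{\tilde q}=\tilde f^*J_{\tilde q}-J_{\tilde q}$ gives
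$$\|(p-\tilde q)-\Lie_vJ_0\|_{L^2}\le\delta\,\big(|p-\tilde q|+\|v\|_{L^2_1}\big),$$
where $\delta\to0$ as $(f,p,q)\to(\id,0,0)$. The two terms on the left are orthogonal, one being harmonic and the other $\db$-exact. By the choice of $v$, the elliptic estimate gives $\|v\|_{L^2_1}\le C\|\Lie_vJ_0\|_{L^2}$. For small $\delta$ we conclude that $v=0$ and $\tilde q=p$. Thus $f=e^{-\eta}\circ\Phi_{-\xi,p}$ and $q=e^{-\eta}e^{-i\xi}p$.
\end{proof}

We next choose better metrics on the fibres, by a Lyapunov--Schmidt reduction of the Calabi energy. For $b\in U$ and a small function $\phi$, put $\omega_{b,\phi}=\omega_b-\frac12d(d\phi\circ J_b)$. For $b\in B$ this is the K\"ahler form $\omega_b+\ddb\phi$ on $X_b$. In general let $g$ be the symmetric part of $\omega_{b,\phi}(\cdot,J_b\cdot)$, and set
$$\mathcal C(b,\phi)=\int_M(S(g)-\hat S)^2\,d\mathrm{vol}_g,$$
with scalar curvature and volume normalised as in the K\"ahler case. Integrating by parts, the derivative of $\mathcal C$ in $\phi$ has the form $\psi\mapsto\int\F(b,\phi)\psi\,\omega^n$. The Euler--Lagrange operator $\F$ is a smooth map from a neighbourhood of the origin in $V\times C^{8,\gamma}$ to $C^{0,\gamma}$, where $0<\gamma<1$. As $\omega$ is cscK, $\F(0,0)=0$ and $\partial_\phi\F(0,0)=2L^2$.

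Let $Q$ be the $L^2(\omega^n)$-orthogonal complement of $\ker L$. The implicit function theorem gives a unique small $\phi_b\in Q$, depending smoothly on $b$, with $\F(b,\phi_b)\in\ker L$. It is $K$-equivariant by uniqueness, and each $\phi_b$ is smooth by elliptic regularity. Put
$$\theta_b=\omega_{b,\phi_b},\qquad c(b)=\mathcal C(b,\phi_b),\qquad\Theta(\xi,b)=\Phi_{\xi,b}^*\theta_{e^{i\xi}b}\quad(\xi\in\mfk_0).$$
Then $\theta_0=\omega$, and for $b\in B$ the metric $\theta_b$ is cscK exactly when $c(b)=0$. For $b\in B$, the form $\Theta(\xi,b)$ is a K\"ahler metric on $X_b$ in the class $\alpha$, with Calabi energy $c(e^{i\xi}b)$. The map $\Theta$ is $C^1$ with values in $C^4$ forms, and
\begin{equation}\label{Theta}
\Theta(0,b)=\theta_b,\qquad\partial_\xi\Theta(0,0):\xi\mapsto\ddb h_\xi .
\end{equation}

\begin{corollary}\label{isometries}
After shrinking $U$, every holomorphic isometry $(X_p,\theta_p)\to(X_q,\theta_q)$, with $p,q\in B$, is an element $k\in K$ satisfying $kp=q$.
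\end{corollary}

\begin{proof}
Otherwise there are counterexamples $f_j$ with $p_j,q_j\to0$. By Montel's theorem a subsequence converges to an element of $K$. Composing with its inverse, we may assume $f_j\to\id$. Lemma \ref{nearid} gives $f_j=k_j\circ\Phi_{\xi_j,p_j}$ with $\xi_j\to0$, and the isometry condition reads $\Theta(\xi_j,p_j)=\Theta(0,p_j)$. The derivative in \eqref{Theta} is injective, so $\xi_j=0$ for large $j$. Then $f_j=k_j$ and $q_j=k_jp_j$, a contradiction.
\end{proof}

\subsection{Finding cscK metrics}

\begin{lemma}\label{minimum}
After shrinking $U$, if $q\in B$ is a local minimum of $c$ on $Gq\cap B$, then $c(q)=0$.
\end{lemma}

\begin{proof}
Consider the differential of the Calabi energy of $X_q$ at $\theta_q$, as a linear form on potentials. It vanishes on constants, and it vanishes on $Q$ by the choice of $\phi_q$. For $\xi\in\mfk_0$, define $\psi_{q,\xi}$ of mean zero by
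$$\tfrac{d}{dt}\big|_{t=0}\Theta(t\xi,q)=\ddb\psi_{q,\xi}.$$
The differential vanishes on $\psi_{q,\xi}$, because $c(e^{it\xi}q)$ has a local minimum at $t=0$. Taking the trace and inverting the Laplacian, \eqref{Theta} shows that $\psi_{q,\xi}\to h_\xi$ as $q\to0$. For small $q$, these functions and the constants therefore span a complement of $Q$. So $\theta_q$ is a critical point of the Calabi energy.

By Theorem \ref{extremal}(i), the Hamiltonian flow of $h=S(\theta_q)-\hat S$ consists of holomorphic isometries of $(X_q,\theta_q)$. By Corollary \ref{isometries} it lies in $K$. Its closure is thus a torus $T$ preserving both $(J_q,\theta_q)$ and $(J_0,\omega)$. This torus fixes the critical points of $h$, and a torus of K\"ahler isometries with a fixed point is Hamiltonian.

For small $q$, the segment from $\theta_q$ to $\omega$ consists of cohomologous $T$-invariant symplectic forms. Moser's argument gives a $T$-equivariant diffeomorphism pulling $\omega$ back to $\theta_q$. It pulls $J_0$ back to a $T$-invariant complex structure for which $\theta_q$ is cscK. Theorem \ref{extremal}(ii) now gives
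$$c(q)=\int hS(\theta_q)\,\theta_q^n=\int h\hat S\,\theta_q^n=0.\eqno\qed$$
\renewcommand{\qed}{}
\end{proof}

We can now construct the charts.

\begin{proposition}\label{chart}
There are an open neighbourhood $W$ of $\pi(0)$ in $\pi(B)$ and, for each $w\in W$, a point $q(w)\in B$ of the closed orbit over $w$, such that:
\begin{enumerate}[(i)]
\item $\theta_{q(w)}$ is cscK, and $q(w)\to0$ as $w\to\pi(0)$;
\item the map $m:W\to\M$ given by $m(w)=[X_{q(w)},\alpha]$ is injective;
\item if $b\in B$ lies over $W$ and $(X_b,\alpha)$ is cscK, then $[X_b,\alpha]=m(\pi(b))$.
\end{enumerate}
By \textup{(i)}, part \textup{(iii)} applies to every $b\in B$ over $W$ whose orbit is closed.
\end{proposition}

\begin{proof}
Let $b,z\in B$. Applying Proposition \ref{nojump} to $(J_{b_j},\theta_{b_j})$, where $b_j\in Gb$ tends to $z$, shows that
\begin{equation}\label{closure}
(X_b,\alpha)\text{ cscK},\quad z\in\overline{Gb},\quad c(z)=0\quad\Longrightarrow\quad(X_b,\alpha)\cong(X_z,\alpha).
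\end{equation}
It follows that \emph{the origin is the only zero of $c$ in $B\cap\pi^{-1}(\pi(0))$}. Indeed, for such a zero $b$ we can take $z=0$ in \eqref{closure}. By Theorem \ref{csck}(ii) there is then a holomorphic isometry $(X_0,\theta_0)\to(X_b,\theta_b)$, and Corollary \ref{isometries} gives $b=0$.

Fix a closed ball $U'\subset U$ about $0$, of positive radius. For $w\in\pi(B)$, let $p(w)$ be a point of least norm over $w$. Its orbit is closed, and $p(w)\to0$ as $w\to\pi(0)$ by Lemma \ref{local}(iii). For $w$ near $\pi(0)$, the set $Gp(w)\cap U'$ is thus a nonempty compact subset of $B$. Let $q(w)$ minimise $c$ on it.

As $w\to\pi(0)$ we have $0\le c(q(w))\le c(p(w))\to0$. Every limit point of $q(w)$ is therefore a zero of $c$ over $\pi(0)$, and so $q(w)\to0$. In particular $q(w)$ is interior to $U'$ for $w$ in an open neighbourhood $W$ of $\pi(0)$. Lemma \ref{minimum} then gives (i).

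If $m(w)=m(w')$, then Theorem \ref{csck}(ii) and Corollary \ref{isometries} give $q(w')\in Kq(w)$, so $w=w'$. This proves (ii). Part (iii) is \eqref{closure} with $z=q(\pi(b))$.
\end{proof}

\subsection{Gluing the charts}
For each point of $\M$ we choose a representative $X$ and a chart $m_X:W_X\to\M$ as above, marking the associated objects with the subscript $X$. We now omit polarisations from the notation. Note that $m_X(\pi_X(0))=[X]$.

\begin{proposition}\label{gluing}
Suppose that $m_X(w)=[Y]$. Then $m_X^{-1}\circ m_Y$ is defined near $\pi_Y(0)$, and maps a neighbourhood of $\pi_Y(0)$ biholomorphically onto a neighbourhood of $w$.
\end{proposition}

\begin{proof}
Let $p=q(w)\in B_X$, and fix a polarised isomorphism $Y\cong X_p$. Completeness, applied to it and to its inverse, gives holomorphic germs
$$\sigma:(B_Y,0)\to(B_X,p),\qquad\sigma':(B_X,p)\to(B_Y,0),$$
with polarised isomorphisms $Y_b\cong X_{\sigma(b)}$ and $X_a\cong Y_{\sigma'(a)}$. These come from holomorphic maps of families, so they vary continuously in $C^1$ with $b$ and $a$. We claim that
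\begin{equation}\label{compare}
m_X\pi_X\sigma=m_Y\pi_Y\ \text{ near }0,\qquad m_Y\pi_Y\sigma'=m_X\pi_X\ \text{ near }p .
\end{equation}

Let $B'$ be the intersection of $B_Y$ with a small ball about $0$, such that $B'$ lies over $W_Y$ and $\sigma(B')$ lies over $W_X$. Consider a path $b_t=e^{it\xi}b$ in $B'$, with $\xi\in\mfk_Y$. The maps $\Phi$ for $Y$ give isomorphisms
$$X_{\sigma(b_s)}\cong Y_{b_s}\cong Y_{b_t}\cong X_{\sigma(b_t)},$$
which tend to the identity as $t\to s$. By Lemma \ref{nearid}, $\pi_X\sigma(b_t)$ is locally constant in $t$, hence constant.

Now let $b\in B'$. By Theorem \ref{git}(i) and compactness of $K_Y$, some sequence $e^{i\xi_j}b$ converges to a point $b'$ of least norm over $\pi_Y(b)$. This point lies in $B'$ and has closed orbit. For large $j$, the paths from $b$ to $e^{i\xi_j}b$ stay in $B'$ by Lemma \ref{local}(i). Hence $\pi_X\sigma(b)=\pi_X\sigma(b')$. The manifold $X_{\sigma(b')}\cong Y_{b'}$ is cscK, so Proposition \ref{chart}(iii) applies in both charts and gives
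$$m_X\pi_X\sigma(b)=[X_{\sigma(b')}]=[Y_{b'}]=m_Y\pi_Y(b).$$
This is the first identity in \eqref{compare}.

For the second, the isomorphisms $X_a\cong X_{\sigma\sigma'(a)}$ tend to the identity as $a\to p$. So $\pi_X\sigma\sigma'=\pi_X$ near $p$, again by Lemma \ref{nearid}. Composing the first identity with $\sigma'$ now gives the second.

The points $0$ and $p$ have closed orbits. By \eqref{compare} and Lemma \ref{local}(iii), the mutually inverse maps $m_X^{-1}m_Y$ and $m_Y^{-1}m_X$ are defined and holomorphic near $\pi_Y(0)$ and $w$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The images of the injections $m_X$ cover $\M$. If two of these images contain $[Y]$, we compare both charts with $m_Y$ by Proposition \ref{gluing}. This shows that the transition maps have open domains and are biholomorphic. Hence $\M$ has a unique topology and structure sheaf for which each $m_X$ is an open embedding.

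This topology is first countable, so to see that it is Hausdorff it suffices to show that limits of sequences are unique. Suppose that $[Y_j]$ converges both to $[X]$ and to $[X']$. By Proposition \ref{chart}(i), for large $j$ we have $X_{q_j}\cong Y_j\cong X'_{q'_j}$, where $q_j\to0$, $q_j'\to0$, and the metrics $\theta_{q_j}$ and $\theta'_{q'_j}$ are cscK. By Theorem \ref{csck}(ii) there are holomorphic isometries $X_{q_j}\to X'_{q'_j}$. By Montel's theorem a subsequence converges to a holomorphic isometry $X\to X'$. Thus $[X]=[X']$.

Finally, let $\Y\to N$ be a polarised family with cscK fibres, let $s\in N$, and let $X$ represent $[\Y_s]$. Near $s$, the family is pulled back by a holomorphic map $\sigma:(N,s)\to(B_X,0)$. By Proposition \ref{chart}(iii), the map $t\mapsto[\Y_t]$ equals $m_X\pi_X\sigma$ near $s$, and so it is holomorphic.
\end{proof}

\end{document}
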